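# A Short Proof of the Optimality of Uncoded Transmission with Time-Varying Channel and Side-Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is sent over a block-fading Gaussian channel to a receiver that also has block-fading side information. Estella Aguerri and Gündüz proved that uncoded transmission minimizes the expected distortion for a class of quasiconcave side information gain densities, whatever the distribution of the channel gain. A short, self-contained proof of this theorem is given, for the whole class and at every blocklength. A single inequality on the estimation error is derived from the chain rule and the Gaussian maximum entropy bound, and is then integrated against an explicit nonnegative weight. No separation theorem, Heegard–Berger converse, entropy power inequality or convex program is needed. The same inequality also yields the converse for the optimal distortion exponent under Nakagami fading.

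**Index Terms.** Distortion exponent, fading side information, joint source-channel coding, minimum mean-squared error, uncoded transmission.

## I. Introduction

A sensor reporting over a wireless link under a deadline often knows neither the quality of the link nor that of the correlated observations held by the receiver. Its simplest option is to send its measurements without coding. For a Gaussian source and channel this is optimal in the absence of side information [2]. With side information of a fixed quality it is suboptimal, and a Wyner–Ziv code followed by a channel code attains the optimum [3].

In [1, Theorem 2], Estella Aguerri and Gündüz show that fading of the side information can make uncoded transmission optimal again. Their theorem covers all decreasing gain densities, including Rayleigh fading, as well as certain densities that first increase and then decrease.

The only proof known to us is the one in [1], which has four stages:

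1. The converses of Heegard and Berger [4] and of Steinberg and Merhav [6] are combined into a separation theorem for discrete side information states.
2. The Heegard–Berger function is evaluated using the optimality of Gaussian auxiliary variables.
3. The resulting convex program is analyzed through its primal and dual solutions, as done by Ng, Tian, Goldsmith and Shamai [5].
4. Continuous fading is reached by a genie-aided discretization and a limit of these solutions.

In this paper we replace all four stages by a direct argument. Fix a code and a channel gain $h$, and let $m(\gamma)$ be the minimum mean-squared error (MMSE) when the side information gain is $\gamma$. We show that

$$\log\frac1{m(\gamma)}\le \log(1+h)+\int_0^\gamma m(t)\,dt .$$

Uncoded transmission meets this bound with equality at every $\gamma$. Linearizing the bound and averaging it over $\gamma$ gives the theorem. The entire converse consists of Lemma 1, Lemma 2 and the three steps in Section V.

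The ingredients have the following origins. Splitting an observation into many weak ones is the incremental channel technique of Guo, Shamai and Verdú [7]. We need only the elementary half of their I-MMSE identity, and we prove it. MMSE curves are used in place of the entropy power inequality in other converses in [8]. Comparing a rate-distortion bound with an integrated estimation error goes back to Zakai and Ziv [9] in filtering. The discrete form of our inequality has the shape of the rate constraint in [5], where the condition on the density also originates. Our contribution is to derive that constraint directly for an arbitrary code and to impose it at every $\gamma$, after which one explicit weight proves optimality.

We also give short arguments for two companion results, the separation theorem [1, Theorem 1] and the optimal distortion exponent [1, Theorem 4]. These quote standard coding theorems, and the main proof uses neither of them.

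Logarithms are natural, $\mathsf h(\cdot)$ is differential entropy, and $(x)^+=\max\{x,0\}$. The *error* of an estimate $\hat A^n$ of $A^n$ is $\frac1n\mathrm E\|A^n-\hat A^n\|^2$. We write $f\doteq g$ if $\log(f(\rho)/g(\rho))/\log\rho\to0$ as $\rho\to\infty$.

Section II gives the model and Section III the preliminary results. Section IV derives the bounds, from which Section V obtains the main theorem. Section VI treats the high SNR regime, and Section VII concludes.

## II. System Model

The source $S^n$ has i.i.d. $\mathcal N(0,1)$ entries. The encoder sends $X^n=f^n(S^n)$, where $\mathrm E\|X^n\|^2\le n$. The receiver observes

$$Y^n=H_cX^n+N^n,\qquad T^n=\Gamma_cS^n+Z^n .$$

Here $N^n$ and $Z^n$ are standard Gaussian vectors, $H_c$ and $\Gamma_c$ are real fading states, and $S^n,N^n,Z^n,H_c,\Gamma_c$ are independent. The gains are $H\triangleq H_c^2$ and $\Gamma\triangleq\Gamma_c^2$.

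Only the receiver knows the states. It outputs $\hat S^n=g^n(Y^n,T^n,H_c,\Gamma_c)$, with distortion $D\triangleq\frac1n\|S^n-\hat S^n\|^2$. The quantity of interest is

$$ED^*\triangleq\lim_{n\to\infty}\ \inf_{f^n,g^n}\mathrm E[D].$$

When $\Gamma$ has a density on $(0,\infty)$, we denote it by $p$. It is *quasiconcave* if $p(t)\ge\min\{p(r),p(\gamma)\}$ whenever $r<t<\gamma$.

## III. Preliminary Results

### A. Background: The Maximum Entropy Bound

Besides the chain rule and data processing, the main proof uses one textbook fact [11]. If $A^n$ can be estimated from $B$ with error at most $d$, then

$$\mathsf h(A^n|B)\le\frac n2\log(2\pi e d).\tag{1}$$

**Lemma 1.**

(a) *If $S^n$ can be estimated from $B$ with error at most $d$, then $I(S^n;B)\ge\frac n2\log\frac1d$.*

(b) *Suppose $A^n$ can be estimated from $B$ with error at most $d$. Let $V^n=cA^n+Z^n$, where $c\in\mathbb R$ and $Z^n$ is standard Gaussian and independent of $(A^n,B)$. Then $I(A^n;V^n|B)\le\frac n2\log(1+c^2d)$.*

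*Proof.* For (a), apply (1) to $I(S^n;B)=\frac n2\log(2\pi e)-\mathsf h(S^n|B)$. For (b), $c\hat A^n$ estimates $V^n$ with error at most $1+c^2d$. Apply (1) to $I(A^n;V^n|B)=\mathsf h(V^n|B)-\frac n2\log(2\pi e)$. ∎

### B. Static Channel and Fading Side Information

The proof in [1] starts from a separation theorem for discrete or continuous quasiconcave side information distributions. We do not use this theorem. We record, however, that the super-source argument of Tian, Chen, Diggavi and Shamai [10] gives it for every distribution.

**Proposition 1.** *If $H_c$ is a nonzero constant, then separate source and channel coding achieves $ED^*$ for any distribution of $\Gamma$.*

*Proof.* See Appendix A. ∎

## IV. Upper and Lower Bounds

### A. Lower Bound on the MMSE

Fix $n$ and an encoder, and condition on $H_c=h_c$, with $h=h_c^2$. For $\gamma\ge0$, let $m(\gamma)$ be the smallest error with which $S^n$ can be estimated from $(Y^n,\sqrt\gamma S^n+Z^n)$. The receiver knows the sign of $\Gamma_c$, so that sign is immaterial, and every decoder satisfies

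$$\mathrm E[D\mid H_c=h_c]\ge \mathrm E[m(\Gamma)].\tag{2}$$

The function $m$ is nonincreasing, because the receiver can add noise to its side information. Also $0\le m(\gamma)\le(1+\gamma)^{-1}$, because it can ignore $Y^n$.

**Lemma 2.** *For every $\gamma>0$,*

$$(1+h)\,m(\gamma)\ge\exp\Big(-\int_0^\gamma m(t)\,dt\Big).\tag{3}$$

*Proof.* Let $k\ge1$ and $\delta=\gamma/k$. For $j=1,\dots,k$, let $V_j=\sqrt\delta\,S^n+Z_j^n$, where the $Z_j^n$ are standard Gaussian vectors, independent of each other and of $(S^n,Y^n)$.

The vector $(V_1+\dots+V_j)/\sqrt j$ is side information with gain $j\delta$. Hence $S^n$ can be estimated from $B_j\triangleq(Y^n,V_1,\dots,V_j)$ with error $m(j\delta)$. This also holds for $B_0=Y^n$. We have

$$
\begin{aligned}
\log\frac1{m(\gamma)}
&\overset{(a)}\le \frac2n I(S^n;B_k)\\
&\overset{(b)}\le\frac2n I(X^n;Y^n)+\frac2n\sum_{j=0}^{k-1}I(S^n;V_{j+1}|B_j)\\
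&\overset{(c)}\le\log(1+h)+\sum_{j=0}^{k-1}\delta\, m(j\delta).
\end{aligned}
$$

Here $(a)$ is Lemma 1(a), and $(b)$ is the chain rule with data processing. Step $(c)$ applies Lemma 1(b) to each term, estimating $X^n$ by zero in the first and using $\log(1+x)\le x$ in the others.

Since $m$ is bounded and monotone, the Riemann sum tends to $\int_0^\gamma m(t)\,dt$ as $k\to\infty$. ∎

### B. Uncoded Transmission

With $X^n=S^n$, the receiver sees each source sample twice, in independent Gaussian noises, with gains $h$ and $\gamma$. The linear MMSE estimate has error $(1+h+\gamma)^{-1}$. At every blocklength, the expected distortion is therefore

$$ED_u=\mathrm E\Big[\frac1{1+H+\Gamma}\Big].\tag{4}$$

## V. Optimality of Uncoded Transmission

We say that $p$ has *zero target state at $h$* if there is a level $\alpha$ such that the super-level set $\mathcal A\triangleq\{\gamma>0:p(\gamma)\ge\alpha\}$ is a nonempty interval with left endpoint $0$, and

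$$\int_0^\infty\frac{p(\gamma)-\alpha}{(1+h+\gamma)^2}\,d\gamma=0 .\tag{5}$$

This is equation (7) of [1] with $\bar\gamma=0$ and with the rate equal to the capacity at gain $h$. It is the hypothesis of [1, Theorem 2], where it is applied at each channel realization.

**Theorem 1** ([1, Theorem 2]). *Let $H$ have any distribution. Let $p$ be quasiconcave, with zero target state at almost every realization $h$ of $H$. Then every code, of any blocklength, satisfies $\mathrm E[D]\ge ED_u$. Hence $ED^*=ED_u$, and uncoded transmission is optimal.*

*Proof.* Fix a code and a channel state whose gain $h$ satisfies the hypothesis. Put $a=1+h$, and define

$$\varphi(\gamma)\triangleq m(\gamma)-\frac1{a+\gamma},\qquad \Phi(\gamma)\triangleq\int_0^\gamma\varphi(t)\,dt .$$

By (2) and (4), it suffices to show that $\int_0^\infty p(\gamma)\varphi(\gamma)\,d\gamma\ge0$.

*Step 1: Linearization.* Since $\int_0^\gamma m(t)\,dt=\Phi(\gamma)+\log\frac{a+\gamma}{a}$, Lemma 2 gives

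$$1+(a+\gamma)\varphi(\gamma)=(a+\gamma)m(\gamma)\ge e^{-\Phi(\gamma)}\ge1-\Phi(\gamma).$$

Thus

$$K(\gamma)\triangleq(a+\gamma)\varphi(\gamma)+\Phi(\gamma)\ge0 .\tag{6}$$

*Step 2: Averaging.* By the product rule, $(a+\gamma)\Phi(\gamma)=\int_0^\gamma K(t)\,dt$. Substituting this in the definition of $K$ gives

$$\varphi(\gamma)=\frac{K(\gamma)}{a+\gamma}-\frac1{(a+\gamma)^2}\int_0^\gamma K(t)\,dt .$$

Both terms on the right are bounded, because $\varphi\le1$ implies $0\le K(t)\le2(a+t)$. Multiply by $p(\gamma)$, integrate, and exchange the order of integration in the second term. Using $\frac1{a+t}=\int_t^\infty\frac{d\gamma}{(a+\gamma)^2}$, we obtain

$$\int_0^\infty p(\gamma)\varphi(\gamma)\,d\gamma=\int_0^\infty K(t)\,w(t)\,dt,\qquad w(t)\triangleq\int_t^\infty\frac{p(t)-p(\gamma)}{(a+\gamma)^2}\,d\gamma .\tag{7}$$

*Step 3: The weight is nonnegative.* If $t\in\mathcal A$, then $p\ge\alpha$ on $(0,t]$, and (5) gives

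$$w(t)\ge\int_t^\infty\frac{\alpha-p(\gamma)}{(a+\gamma)^2}\,d\gamma=\int_0^t\frac{p(\gamma)-\alpha}{(a+\gamma)^2}\,d\gamma\ge0 .$$

If $t>0$ is not in $\mathcal A$, then any $r\in\mathcal A$ has $r<t$ and $p(r)>p(t)$. Quasiconcavity then forces $p(\gamma)\le p(t)$ for all $\gamma>t$, so again $w(t)\ge0$.

Since $K\ge0$ and $w\ge0$, the integral in (7) is nonnegative. ∎

Continuity of $p$, which is assumed in [1], was not used. The main special case is immediate.

**Proposition 2** ([1, Proposition 1]). *If $p$ is nonincreasing, then uncoded transmission is optimal for any distribution of $H$.*

*Proof.* Equation (5) says that $\alpha$ is the average of $p$ under the probability density $a/(a+\gamma)^2$. For this $\alpha$ the set $\mathcal A$ is nonempty, and by monotonicity it is an interval starting at $0$. ∎

Theorem 1 is not limited to monotone densities. The level in (5) is $\alpha=\mathrm E[a/(a+\Gamma)^2]<1$. Hence every quasiconcave density that is continuous on $[0,\infty)$ and has $p(0)\ge1$ satisfies the hypothesis at all $h$. An example is $p(\gamma)=(1+6\gamma)e^{-3\gamma}$, which increases on $(0,1/6)$.

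## VI. High SNR Analysis

Let $H=\rho H_0$ and $\Gamma=\rho\Gamma_0$, where $H_0$ and $\Gamma_0$ are gamma distributed with unit mean and shape parameters $L_c$ and $L_s$. The optimal distortion exponent is

$$\Delta^*\triangleq-\lim_{\rho\to\infty}\frac{\log ED^*}{\log\rho}.$$

For achievability we quote the known performance of two schemes, which is also summarized in [1, Section IV]. Each has a parameter $q>0$.

- Hybrid digital-analog (HDA) transmission [12], [13] achieves distortion $(1+\gamma+q(1+h))^{-1}$ in the states with $q(1+h)<h(1+\gamma)$.
- The joint decoding scheme (JDS) [14], [15] achieves distortion $(1+\gamma+q)^{-1}$ in the states with $q<h(1+\gamma)$.

In the remaining states each scheme is in outage and achieves $(1+\gamma)^{-1}$. The expected distortion is the average of these values over the states.

**Theorem 2** ([1, Theorem 4]). *If $L_c\ge1$ or $L_s\le1+L_c$, then*

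$$\Delta^*=\min\{1,L_s+L_c\}+\Big(1-\frac1{L_s}\Big)^+ .$$

*This exponent is achieved by uncoded transmission and HDA when $L_s\le1$, by HDA when $L_c\ge1$, and by JDS when $1\le L_s\le1+L_c$.*

*Proof.* See Appendix B for the converse and Appendix C for achievability. ∎

## VII. Conclusions

We have shown that the optimality of uncoded transmission under fading side information follows from one inequality on the MMSE, valid for every code and blocklength. The fading density enters only through the sign of the weight $w$ in (7), and the hypothesis of [1] makes this weight nonnegative. The same inequality gives the converse for the distortion exponent without a large deviations analysis.

## Appendix A: Proof of Proposition 1

We use the source coding theorem for abstract alphabets [16, Section 7.2]. Consider an i.i.d. source $A$ and a measurable distortion $d\ge0$ such that $\mathrm E[d(A,b^*)]<\infty$ for some letter $b^*$. For any $B$ jointly distributed with $A$ and any $\epsilon>0$, there are arbitrarily long block codes with rate at most $I(A;B)+\epsilon$ and distortion at most $\mathrm E[d(A,B)]+\epsilon$.

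Let $C=\frac12\log(1+h)$ and $0<\epsilon<C$. Given a code with $\mathrm E[D]<\infty$, define

$$d(s^n,y^n)\triangleq\frac1n\mathrm E_{\Gamma_c,Z^n}\big\|s^n-g^n(y^n,\Gamma_cs^n+Z^n,h_c,\Gamma_c)\big\|^2 .$$

Add a letter $b^*$ that stands for the estimate zero. We have $\mathrm E[d(S^n,Y^n)]=\mathrm E[D]$ and $I(S^n;Y^n)\le nC$.

The quoted theorem, with $A=S^n$ and $B=Y^n$, gives a source code with rate at most $C+\epsilon$ per sample and distortion at most $\mathrm E[D]+\epsilon$. Its decoder applies $g^n$ to each reproduced letter and the matching part of the side information. The fading state is common to all the letters, which does not affect the expectation.

Now encode only a fraction $(C-\epsilon)/(C+\epsilon)$ of the samples and estimate the rest by zero. This adds at most $2\epsilon/C$ to the distortion and brings the rate below $C$, so a channel code can carry the index. Clipping the estimates at a large fixed level adds arbitrarily little distortion and makes the contribution of channel errors vanish. Letting $\epsilon\to0$ completes the proof. ∎

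## Appendix B: Converse

For a gamma variable $V$ with shape $L$, and any $s>0$,

$$\mathrm E[(1+\rho V)^{-s}]\doteq\rho^{-\min\{s,L\}}.\tag{8}$$

Indeed, the event $V>1$ contributes at most $\rho^{-s}$. The event $V\le1$ contributes, within constant factors, $\rho^{-L}\int_0^\rho u^{L-1}(1+u)^{-s}du$.

*Case $L_s\le1$.* The density $p$ is decreasing, so $ED^*=ED_u$ by Proposition 2. The sum $H_0+\Gamma_0$ is within constant factors of $L_cH_0+L_s\Gamma_0$, which is gamma with shape $L_c+L_s$. By (8), $\Delta^*=\min\{1,L_s+L_c\}$.

*Case $L_s>1$.* For $\rho>1$, put $b\triangleq\rho^{1-1/L_s}$, so that

$$b^{L_s-1}\rho^{-L_s}=\frac1{\rho b}=\rho^{-(2-1/L_s)}.\tag{9}$$

The density $p(\gamma)$ is a constant times $\rho^{-L_s}\gamma^{L_s-1}e^{-L_s\gamma/\rho}$. Hence $p\ge c/(\rho b)$ on $[b,\rho]$, where $c>0$ depends only on $L_s$. Fix a code and a channel state with $h\le\rho$.

If $\int_b^\rho m(t)\,dt\ge1$, then $\mathrm E[m(\Gamma)]\ge c/(\rho b)$.

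Otherwise, $m(t)\le(1+t)^{-1}$ gives $\int_0^\rho m(t)\,dt\le\log(1+b)+1$. By Lemma 2,

$$\mathrm E[m(\Gamma)]\ge\Pr[\Gamma\le\rho]\,m(\rho)\ge\frac{\Pr[\Gamma_0\le1]}{e(1+\rho)(1+b)}\ge\frac{\Pr[\Gamma_0\le1]}{4e\rho b}.$$

The event $H\le\rho$ has a positive probability that does not depend on $\rho$. By (2), $ED^*$ is at least a constant times $\rho^{-(2-1/L_s)}$. ∎

## Appendix C: Distortion Exponent Derivations

### A. Joint Decoding

Let $1\le L_s\le1+L_c$, and take $q=\rho b$ with $b$ as in (9). Since $0\le L_s-1\le L_c$, there is a constant $c'$ such that $\Pr[H_0\le x]\le c'x^{L_s-1}$ for all $x>0$. Outage means $H_0\le b/(1+\Gamma)$. By (8) and (9), the expected distortion is at most

$$\frac1{\rho b}+c'\,b^{L_s-1}\,\mathrm E[(1+\Gamma)^{-L_s}]\doteq\rho^{-(2-1/L_s)} .$$

### B. Hybrid Digital-Analog Transmission

For $L_s\le1$, take $q=1/2$. Outage then implies $h\le1$, so in every state the distortion is at most $2/(1+h+\gamma)$. Hence HDA is within a factor of two of $ED_u=ED^*$.

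For $L_s>1$ and $L_c\ge1$, take $q=b$. Outage implies $H\le1$ or $\Gamma\le2b$, so the expected distortion is at most

$$\frac1b\,\mathrm E\Big[\frac1{1+H}\Big]+\Pr[H\le1]\,\mathrm E\Big[\frac1{1+\Gamma}\Big]+\int_0^{2b}\frac{p(\gamma)}\gamma\,d\gamma .$$

By (8), the first term is $\doteq1/(\rho b)$ and the second is $\doteq\rho^{-L_c-1}\le\rho^{-2}$. The third is at most a constant times $b^{L_s-1}\rho^{-L_s}$. By (9), the exponent $2-1/L_s$ is achieved. ∎
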